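\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Liouville Theory on Punctured Spheres:\\ the Loop Expansion to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
We study the expansion of quantum Liouville theory around the Poincar\'e metric
of an $n$-punctured sphere. Beyond one loop its Feynman integrals diverge at the
cusps. We prove that, when the cusps are opened to cones, the divergences of all
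orders add up to Stirling's series of one Gamma function per puncture. The finite
parts are smooth functions of the punctures, and they form the complete asymptotic
expansion of a non-perturbative correlation function of puncture operators.
Conformal Ward identities hold at every order, with dimension $1/2h$ and central
charge $1+12/h$.
\end{quote}

{\bf 1} In Polyakov's approach \cite{Pol}, the correlation function of $n\geq3$
puncture operators is the functional integral
$$\la X\ra=\int\mathcal{D}\phi\;e^{-S(\phi)/2\pi h}$$
over conformal metrics $e^{\phi}|dw|^2$ on
$X=\mathbb{C}\setminus\{w_1,\dots,w_{n-1}\}$ with cusps at $w_1,\dots,w_{n-1}$ and
$w_n=\infty$. Takhtajan \cite{T1} defined it by expansion around the Poincar\'e
metric. He verified the Ward identity and the dimension $\Delta=1/2h$ through one
loop, obtained the central charge $1+12/h$, and left open the non-perturbative
meaning of the series. Takhtajan and Teo \cite{TT} proved Ward identities to all
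orders for compact surfaces. They postponed the punctured case, noting that it
needs an infrared regularization.

Non-perturbative correlation functions with conical singularities were constructed
by David, Kupiainen, Rhodes and Vargas \cite{DKRV}, and their Ward identities were
proved in \cite{KRV,KO}. Lacoin, Rhodes and Vargas \cite{LRV} found their
asymptotics through one loop at fixed positive cone angles; see \cite{MV} for a
formal two-loop calculation. Puncture operators were constructed in \cite{DKRV2},
where their classical limit was conjectured.

Cusps are an obstacle to higher orders. In a cusp with metric
$(dt^2+d\sigma^2)/t^2$, $\sigma\in\mathbb{R}/2\pi\mathbb{Z}$, the propagator
$G=2\pi(2-\nabla^2)^{-1}$ is a sum of positive images. The parabolic images alone
have angular average $t^2/3t'$ for $t\leq t'$. By Jensen's inequality, the two-loop
graph $\iint G^3dA\,dA'$, cut off at $t,t'\leq Y$, grows at least linearly in $Y$.
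The effective coupling in the cusp is $ht$, so perturbation theory fails there
however small $h$ is. We shall show that this failure can be isolated exactly.

For $0<\gamma<1$ set
$$Q=\frac2\gamma+\frac\gamma2,\quad h=\frac{2}{Q^2},\quad \ep=\frac{\gamma^2}{4},
\quad\tau=\frac{\ep}{1+\ep},\quad\mu=\frac1{4\pi\tau}.$$
The relation between $h$ and $Q$ is that of \cite{T2}. Since $h=2\tau(1-\tau)$,
power series in $h$, $\tau$ and $\gamma^2$ are interchangeable. For
$0<\theta\leq1/4$ let $e^{\phi}|dw|^2$ be the metric of curvature $-1$ with angle
$2\pi\theta$ at every $w_i$, and let $dA$ be its area form. The value $\theta=0$
stands for the Poincar\'e metric. The classical action is
\begin{equation}\label{S}
S_\theta=\lim_{L\to\infty}\Big\{\int(|\phi_w|^2+e^\phi)\,d^2w
+2\pi\sum_{i=1}^n\big(q_i^2L-q_i\bar\phi_i\big)\Big\}.
\end{equation}
Here discs of radius $e^{-L}$ about the $w_i$ are removed (in the coordinate $1/w$
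for $i=n$), $\bar\phi_i$ is the average of $\phi$ over the $i$-th boundary circle,
$q_i=1-\theta$ for $i<n$, and $q_n=-1-\theta$. Thus $S_0$ is the action $S_{cl}$ of
Zograf and Takhtajan \cite{ZT}.

Let $\chi$ be the Gaussian free field on the sphere, with covariance
$G_0\sim-\log|w-w'|$, and let $\Phi=c+\chi$, $c\in\mathbb{R}$. As in \cite{T1},
we renormalize with the geodesic distance:
$$[e^{\gamma\Phi}]=e^{\gamma c+\gamma^2W/2}\,\wick{e^{\gamma\chi}},\qquad
W(x)=\lim_{x'\to x}\big(G_0(x,x')+\log{\rm dist}(x,x')\big).$$
For $\theta>0$ define
\begin{equation}\label{def}
\begin{gathered}
\la X\ra_\theta=e^{-S_\theta/2\pi h}Z_\theta,\qquad
Z_\theta=\int dc\;\E\,e^{-F},\\
F=\mu\int_X\big([e^{\gamma\Phi}]-1-\gamma\Phi\big)\,dA.
\end{gathered}
\end{equation}
Because $c$ is integrated over, the additive normalization of $\chi$ does not
matter. Up to a factor independent of $\bw=(w_1,\dots,w_{n-1})$, this is the
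correlation function \cite{DKRV} of $n$ vertex operators of weight
$\alpha=Q(1-\theta)$; see (\ref{flat}) below.

Expanding (\ref{def}) in $\gamma$ gives the Feynman series
$\sum_{l\geq1}h^{l-1}f_l(\theta)$ for $\log Z_\theta$. Its first term is the
Gaussian integral. The others come from connected graphs with propagator $G$,
tadpoles renormalized by geodesic distance, vertices $-\mu\gamma^j\int dA$ of
valence $j\geq3$, and a bivalent vertex $-(\ep/\pi)\int dA$. These are the rules of
\cite{T1} with the finite renormalization of couplings that Weyl covariance
requires; in \cite{T1} one has $\gamma^2=2h$, $\mu=1/2\pi h$ and no bivalent vertex.

\medskip
{\bf Theorem.} {\it Put $\nu=\theta/\tau$ and
$\Gamma_*(\nu)=\Gamma(\nu)e^{\nu}\nu^{-\nu}$. All limits and estimates below hold,
with any number of $\bw$-derivatives, on compact sets of configurations $\bw$.

{\rm(1)} The limit
$\la X\ra=\lim_{\theta\to0}(2Q\theta)^{-n}\la X\ra_\theta$ exists and is positive.

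{\rm(2)} There are smooth functions $\Lambda_l(\theta)$ of $\bw$ such that for
every $N$, as $h\to0$,
\begin{equation}\label{main}
\log\Big[\Big(\frac{\Gamma_*(\nu)}{\gamma}\Big)^n\la X\ra_\theta\Big]
=-\frac{S_\theta}{2\pi h}+\sum_{l=1}^Nh^{l-1}\Lambda_l(\theta)+O(h^N)
\end{equation}
uniformly in $0<\theta\leq1/4$. They have limits $\Lambda_l(0)$ as $\theta\to0$, and
\begin{equation}\label{cusp}
\log\la X\ra=-\frac{S_{cl}}{2\pi h}+\sum_{l=1}^Nh^{l-1}\Lambda_l(0)+O(h^N).
\end{equation}

{\rm(3)} For $\theta>0$, as formal series in $h$,
$$\sum_{l\geq1}h^{l-1}\big(\Lambda_l(\theta)-f_l(\theta)\big)
=\frac n2\log\frac{\pi(1-\tau)}{2\theta}
+n\sum_{j\geq1}\frac{B_{2j}}{2j(2j-1)}\Big(\frac\tau\theta\Big)^{2j-1},$$
where $B_{2j}$ are the Bernoulli numbers. Thus the divergences of the Feynman
series do not cancel, for example $f_2=-n/24\theta+O(1)$, but they do not depend
on $\bw$.

{\rm(4)} The conical correlation functions with insertions of the stress-energy
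tensor $T$, multiplied by $(2Q\theta)^{-n}$, converge as $\theta\to0$. The limits
satisfy the Ward identities of \cite{BPZ} with $\Delta=1/2h$ and
$c_{Liouv}=1+12/h$, both exactly and order by order. In particular
$$\frac{\la T(w)X\ra}{\la X\ra}\sim T_{cl}(w)+\sum_{l\geq1}h^{l-1}
\sum_{i<n}\frac1{w-w_i}\lim_{\theta\to0}\frac{\partial f_l(\theta)}{\partial w_i},$$
where $T_{cl}=h^{-1}(\phi_{ww}-\frac12\phi_w^2)$ for the Poincar\'e metric.}
\medskip

The main point is the uniformity in (\ref{main}). To prove it we cut each end at a
large height $Y$. The truncated surface is perturbative (Section 3). The removed
end is not, but it can be expanded in Macdonald functions with an error smaller
than any power of $1/Y$ (Section 4). The two parts are joined in Section 5.

Throughout, $\bw$ lies in a compact set. Positive constants $C$ and $\kappa$ are
independent of $\bw,\theta,\gamma,Y$. They may depend on orders of expansion and on
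Lebesgue exponents. The exponent $C_0$ depends only on $n$ and the compact set.

\bigskip
{\bf 2} We begin with the limit $\theta\to0$ at fixed coupling. We use the standard
fact (see \cite{He,J}) that on compact subsets of $X$ the function $\phi$ and its
derivatives depend continuously on $\bw$ and $\theta\in[0,1/4]$. Near each puncture
there is a holomorphic coordinate $e^{-t+i\sigma}$ in which the metric is
$$z(t)^2(dt^2+d\sigma^2),\qquad z(t)=\frac{\theta}{\sinh\theta t}\leq\frac1t,
\qquad t\geq t_0.$$
This coordinate is built from Frobenius solutions of the Fuchsian equation of the
metric. Hence it also depends continuously on the parameters, and $t_0\geq2$ can be
chosen uniformly. Put
\begin{equation}\label{rho}
\rho(t)=\int_t^\infty z^2dt'=-\frac{\dot z}{z}-\theta
=\frac{2\theta}{e^{2\theta t}-1}\leq\frac1t.
\end{equation}
If $L$ is kept fixed in (\ref{S}), the omitted contribution of the $i$-th disc is
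$\int(e^\phi+\frac14|\nabla(\phi+2q_i\log r_i)|^2)\,d^2w$, where $r_i$ is the radius.
By (\ref{rho}) the integrand is $O(t^{-2})\,dt\,d\sigma$ uniformly in $\theta$.
Therefore $S_\theta\to S_{cl}$.

Next we pass to the flat metric. For a function $\Phi_0$ with singularities
$-Qq_i\log r_i$, consider
$$e^{-I}\int dc\;\E\exp\int\Big(\frac1{2\pi}\Phi\nabla^2\Phi_0
-\mu e^{\gamma\Phi_0}[e^{\gamma\Phi}]_{\rm flat}\Big)d^2w,$$
where $I=\lim_{L\to\infty}\{\frac1{4\pi}\int|\nabla\Phi_0|^2
+\sum_i(\frac12Q^2q_i^2L-Qq_i\bar\Phi_{0,i})\}$. By the Cameron--Martin theorem this
expression does not depend on $\Phi_0$. The choice $\Phi_0=Q\phi/2$ gives
$\la X\ra_\theta$ times $\exp((1/2\pi h-\mu)\int dA)$. Taking instead
$\Phi_0=-\alpha\sum_{i<n}\log|w-w_i|+\frac12(n\alpha-2Q)\log(1+|w|^2)$ and
integrating over $c$, we get the formula of \cite{DKRV}:
\begin{equation}\label{flat}
\begin{gathered}
\la X\ra_\theta=C_{\gamma,\theta}\prod_{i<j<n}|w_i-w_j|^{-\alpha^2}\;\E\cM^{-s},
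\qquad s=\frac{n\alpha-2Q}{\gamma}>0,\\
\cM=\int(1+|w|^2)^{n\alpha\gamma/2-2}\prod_{i<n}|w-w_i|^{-\alpha\gamma}\,
\wick{e^{\gamma\chi}}\,d^2w.
\end{gathered}
\end{equation}
Here $\chi$ has mean zero in the round metric. The factor $C_{\gamma,\theta}$ is
independent of $\bw$ and has a positive limit as $\theta\to0$.

\medskip
{\bf Lemma 1.} {\it For fixed $\gamma$ and $\bw$, $(2Q\theta)^{-n}\la X\ra_\theta$
has a finite positive limit as $\theta\to0$. Moreover,
$|\partial_\bw^j\log\la X\ra_\theta|\leq C_jh^{-j}$ for $j\geq1$.}
\medskip

The limit was proposed in \cite[Remark 3]{DKRV2}. The methods for this lemma are
known; compare \cite{KRV2,BW} for the first part and \cite{O} for smoothness.

{\it Proof.} In disjoint round discs about the punctures, split $\chi$ into circle
averages and the remainder \cite{DKRV2}. This gives
$$\cM=(1+O(\theta))\Big(\cM_{\rm out}
+\sum_i\int_0^\infty e^{\gamma(B^i_t-Q\theta t)}\,n_i(dt)\Big).$$
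The $B^i$ are independent Brownian motions. The quantities $\cM_{\rm out}$ and $n_i$
are independent of them and of $\theta$. One has $\E\,n_i(dt)\leq C\,dt$, and all
negative moments of $n_i[t,t+1]$ are bounded in $t$.

The maximum $y_i$ of $B^i_t-Q\theta t$ is exponential with rate $2Q\theta$, so
$$(2Q\theta)^{-n}\E\cM^{-s}
=\int_{\mathbb{R}_+^n}e^{-2Q\theta\sum y_i}\,\E(\cM^{-s}|y)\,dy.$$
Given $y_i$, the path is a Brownian motion with drift $+Q\theta$ until it hits
$y_i$. It continues as $y_i-|b_t|$, where $b_t$ is a three-dimensional Brownian
motion with drift of length $Q\theta$ \cite{W,RP}. These paths converge as
$\theta\to0$, and $\E e^{-\gamma|b_t|}\leq Ct^{-3/2}$ uniformly. Hence, given $y$,
$\cM$ converges in law to a finite limit. Keeping only the unit time interval after
the largest maximum gives $\E(\cM^{-s'}|y)\leq Ce^{-\gamma s'\max y_i}$ for all
$s'>0$, locally uniformly in $s'$. Dominated convergence proves the first claim.

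For the second, pull $\cM$ back by a smooth family of diffeomorphisms that carry a
fixed configuration to $\bw$ and are translations near the punctures. All
$\bw$-derivatives of the pulled-back covariance, and of the logarithm of the
pulled-back density, are bounded functions. Consider expressions
$\E(\cM^{-s-j}\int u\,d\cM^{\otimes j})$ in which $u$ and its $\bw$-derivatives are
bounded. Each is at most $\|u\|_\infty\E\cM^{-s}$. By Kahane's Gaussian
interpolation formula \cite{K}, a derivative of such an expression is a finite sum
of expressions of the same form, with coefficients
$O(1+s+\gamma^2s^2)=O(1/h)$. Thus
$|\partial^j_\bw\E\cM^{-s}|\leq C_jh^{-j}\E\cM^{-s}$. This computation is made for a
mollified field, with small discs about the punctures removed. The bounds do not
depend on these cutoffs and pass to the limit. $\Box$

\bigskip
{\bf 3} We need two Gaussian estimates. The first is due to Bobkov and G\"otze
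\cite{BG}: if $R$ is a convex function of a Gaussian field, then
\begin{equation}\label{BG}
\log\E e^{-R}\leq-\E R+\tfrac12\E\|\nabla R\|^2.
\end{equation}
Indeed, by convexity and Talagrand's transport inequality \cite{Ta}, under any law
of relative entropy $\mathcal{H}$ the mean of $R$ is at least
$\E R-(2\mathcal{H}\,\E\|\nabla R\|^2)^{1/2}$. The Gibbs variational principle then
gives (\ref{BG}). We apply it to $R=\int\wick{e^{\gamma\chi}}\,dm$ with $m\geq0$, for
which $\E\|\nabla R\|^2=\gamma^2\iint G_0e^{\gamma^2G_0}dm\,dm$. Here and in the use
of Pr\'ekopa's theorem below, one first conditions $R$ on finitely many modes and
then passes to the limit.

The second is hypercontractivity. If $\iint|G_0|^jd|m|\,d|m|\leq Cj!\,K^j$ for all
$j$, then $\|\int\wick{\chi^j}\,dm\|_p\leq Cj!\,(pK)^{j/2}$. Consequently
\begin{equation}\label{an}
\int\wick{e^{\gamma\chi}}\,dm\ \text{ is analytic and bounded in $L^p$ for
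complex $\gamma$ with }|\gamma|^2pK\leq\tfrac12.
\end{equation}

From now on $Y$ is large and $0\leq\gamma\leq Y^{-3}$. Let $X_Y$ be $X$ with the
ends $t>Y$ removed, let $A_Y\geq\kappa$ be its area, and let $F_Y$ be the part of $F$
that comes from $X_Y$. Normalize $\chi$ by $\int_{X_Y}\chi\,dA=0$. Put $t=t_0$ on the
compact core, and let $d_0$ be the distance in a metric equal to $dt^2+d\sigma^2$ on
the ends. In the round normalization the covariance is minus the logarithm of the
chordal distance, up to a constant. It is $O(\min(t,t')+\log_+(1/d_0))$, and its
average over $X_Y$ in one variable is $O(\log t)$. Since also $|\log z|\leq Ct$,
\begin{equation}\label{cov}
|G_0|\leq C\big(\min(t,t')+\log(tt')+\log_+(1/d_0)\big),\qquad|W|\leq Ct.
\end{equation}
In particular (\ref{an}) holds on $X_Y$ with $K=CY$. Write
$\cE(v)=e^{\gamma v}-1-\gamma v$, so that
$\cE(v)/\tau\geq\kappa\min(v^2,|v|/\gamma)$.

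\medskip
{\bf Lemma 2.} {\it For every $c$,
$\ \|e^{-F_Y}\|_2\leq Y^{C_0}e^{-\kappa\min(c^2,|c|/\gamma)}$.}
\medskip

{\it Proof.} We have $F_Y=e^{\gamma c}R+\mu A_Y\cE(c)$ with
$R=\mu\int_{X_Y}([e^{\gamma\chi}]-1)\,dA$. Put $u=e^{\gamma^2W/2}$. By (\ref{cov})
and $z\leq1/t$,
$$|\E R|=\mu\Big|\int(u-1)\,dA\Big|\leq C\log Y.$$
The kernel $G_0$ has mean zero in each variable. Therefore
\begin{align*}
\E\|\nabla R\|^2&=\mu^2\gamma^2\iint G_0\big\{uu'(e^{\gamma^2G_0}-1)
+(u-1)(u'-1)\big\}\,dA\,dA'\\
&\leq C\iint G_0^2e^{\gamma^2|G_0|}dA\,dA'+C\gamma^2Y^3\leq C\log Y.
\end{align*}
Now (\ref{BG}), applied to $2e^{\gamma c}R$, proves the lemma for $c\leq1/\gamma$.

The function $F_Y$ is jointly convex in $c$ and $\chi$. By Pr\'ekopa's theorem
\cite{Pr}, $g(c)=\log\E e^{-2F_Y}$ is concave. We have $|g(0)|\leq C\log Y$, the
lower bound being Jensen's inequality, and
$g(1/\gamma)\leq C\log Y-2\kappa/\gamma^2$. Hence
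$g(c)\leq C\log Y-\kappa c/\gamma$ for $c\geq1/\gamma$. The case $\gamma=0$ follows
from Fatou's lemma. $\Box$

\medskip
On each end write $\Phi=\beta_t+\varphi_t(\sigma)$, where $\beta_t$ is the circle
average. By the Markov property and conformal invariance of the free field, given
the field on the core, the processes $\beta$ and $\varphi$ of all the ends are
independent. Each $\beta$ is a Brownian motion. Each $\varphi$ is the
Ornstein--Uhlenbeck process whose stationary version has covariance
$$H=\sum_{j\geq1}j^{-1}e^{-j|t-t'|}\cos j(\sigma-\sigma').$$
Let $\|\cdot\|_{p,{\rm st}}$ be the $L^p$ norm for the stationary law. For the
$i$-th end put $\beta^i=\beta_Y$ and $\varphi^i=\varphi_Y$. Then $\beta^i-c$ is
centered Gaussian with variance at most $CY$. We claim that for any function $f$
\begin{equation}\label{dens}
\|f(\beta^i,\varphi^i)\|_p\leq C\,\big\|\,\|f(\beta^i,\cdot)\|_{2p,{\rm st}}\big\|_{2p}.
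\end{equation}
Indeed, $dA$ is rotation invariant on the ends, so $\beta^i$ is determined by the
core field and the circle averages. Given these, the density of $\varphi^i$ with
respect to the stationary law is a Mehler kernel. Its squared $L^2$ norm is at most
$C\exp(C\sum_jje^{-2j(Y-t_0)}|\hat\varphi_{t_0}(j)|^2)$. The Fourier coefficients
$\hat\varphi_{t_0}(j)$ are Gaussian with bounded variance, so this has bounded
expectation for large $Y$. The Cauchy--Schwarz inequality gives (\ref{dens}).

\bigskip
{\bf 4} We turn to the wave function of a single end. In this section $\varphi_t$ is
stationary, $-P$ is its generator, and norms refer to the stationary law. The
operator $P$ has a spectral gap in $L^2$. By interpolation, $P^{-1}$ is bounded on
mean-zero functions in every $L^p$, $2\leq p<\infty$. Put
$$\cN(\varphi)=\frac1{2\pi}\int\wick{e^{\gamma\varphi}}\,d\sigma,\qquad
U=\frac{\cN-1}{2\ep},\qquad\vartheta=\ep\nu=(1+\ep)\theta.$$
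Since $\int\varphi\,d\sigma=0$, (\ref{an}) shows that $U$ is an $L^p$-valued
analytic function of $\gamma$ near $0$. The angular average of $H$ vanishes, so
$He^{\gamma^2H}$ may be replaced by $H(e^{\gamma^2H}-1)$ in the gradient term of
(\ref{BG}). For deterministic $f\geq0$ this gives
\begin{equation}\label{lat}
\Big\|\exp\Big(-\int f(t)U(\varphi_t)\,dt\Big)\Big\|_p\leq\exp\Big(C\int f^2dt\Big).
\end{equation}

Let $\xi_t=\xi\exp(\sqrt\ep B_t-\vartheta t)$, with $B$ an independent Brownian
motion, and define
$$\psi(\xi,\varphi)=\Gamma(\nu)\,\E\Big[\exp\Big(-\frac1{2\ep}\int_0^\infty
\xi_t^2\,\cN(\varphi_t)\,dt\Big)\,\Big|\,\varphi_0=\varphi\Big].$$
Up to normalization this is the primary state of \cite{GKRV}. Expanding it around
the zero-mode problem goes back to Braaten, Curtright, Ghandour and Thorn
\cite{BCGT}. Our ansatz, a Bessel function and its derivative with polynomial
coefficients, is modelled on uniform WKB theory \cite{Ol}.

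Set $D=\xi\partial_\xi$, $\cL_0=\frac\ep2D^2-\vartheta D$ and
$\cL=\cL_0-\xi^2/2\ep$. The function
\begin{equation}\label{k}
k_0(\xi)=\int_{\mathbb{R}}\exp\Big(\nu u-e^u-\frac{\xi^2}{4\ep^2}e^{-u}\Big)du
=2\Big(\frac{\xi}{2\ep}\Big)^\nu K_\nu\Big(\frac\xi\ep\Big)
\end{equation}
decreases from $k_0(0)=\Gamma(\nu)$ and solves $\cL k_0=0$. Put $k_1=-\ep Dk_0$. Then
\begin{equation}\label{ratio}
\sqrt{\xi^2+\vartheta^2}-\vartheta\leq k_1/k_0\leq\xi+2\ep.
\end{equation}
To see this, average $y=\xi^2e^{-u}/4\ep^2$ against the integrand of (\ref{k}), so
that $k_1/k_0=2\ep\la y\ra$. Integration by parts gives $\la e^u\ra=\nu+\la y\ra$ and
$\la y^2\ra=\xi^2/4\ep^2+(1-\nu)\la y\ra$. Now use
$\la y\ra\la e^u\ra\geq\xi^2/4\ep^2$ and $\la y\ra^2\leq\la y^2\ra$.

Define $k_{m+2}=\xi^2k_m$. From $\ep Dk_1=2\vartheta k_1-\xi^2k_0$ one finds
\begin{equation}\label{alg}
\cL k_m=\lambda_mk_m-m\,k_{m+1},\qquad
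\lambda_{2j}=2j(j\ep-\vartheta),\quad\lambda_{2j+1}=2j(j\ep+\vartheta).
\end{equation}
Since $\lambda_1=0$, the operator $\cL$ has a right inverse on the span of
$k_2,k_3,\dots$, given by
$$\cL^{-1}k_2=-k_1,\qquad\cL^{-1}k_{m+1}=(\lambda_m\cL^{-1}k_m-k_m)/m\quad(m\geq2).$$
This involves no division by $\ep$ or $\vartheta$, which is the source of the
uniformity in the theorem.

Give $k_m$ degree $m$, the $\lambda_m$ degree $1$, and functions of $\varphi$ degree
$0$. Then $\cL^{\pm1}$ changes the degree by $\pm1$. Starting from $\psi_{-1}=0$ and
$\psi_0=k_0$, define
\begin{equation}\label{rec}
\psi_m=P^{-1}\big(\cL\psi_{m-1}-\xi^2U\psi_{m-2}\big)
+\cL^{-1}\xi^2\,\E(U\psi_{m-1}).
\end{equation}
By the previous step of the recursion, the argument of $P^{-1}$ has mean zero. For
$m\geq1$, $\psi_m$ has degree $m$ and is a combination of $k_1,\dots,k_m$. Its
coefficients lie in the domain of $P$ and are $L^p$-valued analytic functions of
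$\gamma$ near $0$, bounded uniformly in $\theta$. For $\Psi_M=\sum_{m\leq M}\psi_m$
we have
$$(\cL-P-\xi^2U)\Psi_M=r_M,\qquad r_M=\cL\psi_M-\xi^2U(\psi_{M-1}+\psi_M).$$
The remainder contains only $k_m$ with $m\geq2$, in degrees $M+1$ and $M+2$. By
(\ref{ratio}),
\begin{equation}\label{res}
\|r_M(\xi,\cdot)\|_{p}\leq C\,\xi^2(1+\xi)(\xi+\vartheta+\ep)^{M-1}k_0(\xi).
\end{equation}

\medskip
{\bf Lemma 3.} {\it Fix $M\geq2$ and $p\geq2$. There is $\eta=1-O(\ep)$, $\eta\leq1$,
such that for small $\gamma$, for $\gamma^{1/2}\leq\xi_1\leq1$ and for all $\xi>0$,
$$\|\psi(\xi,\cdot)-\Psi_M(\xi,\cdot)\|_p\leq
C(\theta+\xi_1)^{M-1}k_1(\eta\xi)+Ce^{-\kappa\xi_1^2/\ep}k_0(\xi_1/2).$$}

{\it Proof.} The pair $(\xi_t,\varphi_t)$ has generator $\cL_0-P$. As $t\to\infty$,
$\xi_t\to0$, so $k_0(\xi_t)\to\Gamma(\nu)$ and $k_m(\xi_t)\to0$ for $m\geq1$,
boundedly. Dynkin's formula therefore gives
$$\psi-\Psi_M=\E\Big[\int_0^\infty\exp\Big(-\frac1{2\ep}\int_0^t
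\xi_{t'}^2\cN(\varphi_{t'})\,dt'\Big)r_M(\xi_t,\varphi_t)\,dt\,\Big|\,\varphi_0\Big].$$
Condition on $B$. Since $\cN\geq0$, replacing $\xi$ by $\hat\xi=\min(\xi,\xi_1)$
increases the exponential. By (\ref{lat}) and $\hat\xi^4\leq\hat\xi^2$, its $L^{2p}$
norm is then at most $\exp(-\int_0^tV(\xi_{t'})\,dt')$, where
$V=\eta^2\hat\xi^2/2\ep$ and $\eta^2=1-C\ep$. By H\"older's inequality,
$$\|\psi-\Psi_M\|_p\leq\E\int_0^\infty e^{-\int_0^tV}\,
\|r_M(\xi_t,\cdot)\|_{2p}\,dt.$$
By It\^o's formula, the right side is at most $g(\xi)$ for any smooth $g\geq0$ with
$(V-\cL_0)g\geq\|r_M\|_{2p}$.

Take $g=\delta_1k_1(\eta\xi)+\delta_2$. By (\ref{alg}),
$$(\eta^2\xi^2/2\ep-\cL_0)\,k_1(\eta\xi)=\eta^2\xi^2k_0(\eta\xi)
\geq\eta^2\xi^2k_0(\xi).$$
In view of (\ref{res}), the choice $\delta_1=C(\theta+\xi_1)^{M-1}$ works for
$\xi\leq\xi_1$. For $\xi\geq\xi_1$ we have
$(V-\cL_0)g\geq(\eta^2\xi_1^2\delta_2-\delta_1\xi^2k_1(\eta\xi))/2\ep$. So it
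suffices to take
$$\delta_2=C\sup_{\xi\geq\xi_1}(\xi/\xi_1)^{M+2}k_0(\eta\xi).$$
By (\ref{ratio}), $-D\log k_0\geq\kappa\xi_1^2/\ep$ for $\xi\geq\xi_1/2$, and this
rate is large. Hence $\delta_2\leq Ce^{-\kappa\xi_1^2/\ep}k_0(\xi_1/2)$, with a
smaller $\kappa$. $\Box$

\bigskip
{\bf 5} We now prove that $\cZ=(\Gamma_*(\nu)/\gamma)^nZ_\theta$ has an expansion in
$\gamma^2$ that is uniform in $\theta$ and $\bw$. The threshold above which $Y$
counts as large may depend on the orders $M$ and $N$.

{\it Integrating out the ends.} The end $t>Y$ contributes to $F$ the term
$$\frac1{2\tau}\int_Y^\infty\big(z^{2+2\ep}e^{\gamma\beta_t}\cN(\varphi_t)
-z^2-\gamma z^2\beta_t\big)\,dt.$$
Since $\gamma/2\tau=Q$, the last summand gives the weight
$\exp Q(\rho(Y)\beta_Y+\int_Y^\infty\rho\,d\beta)$. By Girsanov's theorem it adds a
drift $Q\rho(t)$ to $\beta_t$. Set $\xi_t^2=(1+\ep)z^{2+2\ep}e^{\gamma\beta_t}$. By
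(\ref{rho}), $\log\xi_t$ then has the constant drift
$(1+\ep)(\dot z/z+\rho)=-\vartheta$, so $\xi_t$ is the process of Section 4. From
here on $z,\rho,\xi,\beta$ denote values at $t=Y$. We obtain the exact formula
\begin{equation}\label{glue}
\begin{gathered}
\cZ=\int dc\;\E\Big[e^{-F_Y}\prod_{i=1}^n\cB[\psi](\beta^i,\varphi^i)\Big],\\
\cB[f]=\frac{e^\nu}{\gamma\nu^\nu}\exp\Big(\frac{\rho}{2\tau}+Q\rho\beta
+\frac{Q^2}2\int_Y^\infty\rho(t)^2dt\Big)f(\xi,\varphi).
\end{gathered}
\end{equation}

Put $a=\theta+\rho/2\geq1/2Y$. Then $z^2=2a\rho$ and
$\int_Y^\infty\rho(t)^2dt=\rho-2\theta\log(a/\theta)$. Define $d$ by
$e^{\gamma d}=z^{2\ep}/(1+\ep)$. The substitution $e^u=(a/\tau)e^{\gamma v}$ in
(\ref{k}) gives, for $j\geq0$ and $\iota=0,1$,
\begin{equation}\label{Bk}
\begin{split}
\cB[k_{2j+\iota}]=e^b\,\xi^{2j}\int dv\;&
\big((1+\ep)\rho\,e^{\gamma(\beta+d-v)}\big)^\iota\\
&\times\exp\Big(-\frac a\tau\cE(v)-\frac\rho{2\tau}\cE(\beta+d-v)\Big),
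\end{split}
\end{equation}
where
$$b=(1+\ep)\Big(\frac\rho2-\theta\log\frac a\theta\Big)-\frac{\rho\gamma d}{2\tau}.$$
All terms of order $1/h$ have cancelled. The function $d$ is odd and analytic in
$\gamma$, with $d=O(\gamma Y)$. The function $b$ is even, analytic and uniformly
bounded. Both terms in the exponent of (\ref{Bk}) are non-positive, and
$a\cE(v)/\tau\geq\kappa(|v|-1)/Y$.

{\it Replacing $\psi$ by $\Psi_M$.} Let $J(\gamma)$ be the right side of
(\ref{glue}) with $\Psi_M$ in place of $\psi$. By (\ref{Bk}) and (\ref{dens}), for
fixed $c$,
$$\|\cB[\Psi_M]\|_{2n}\leq CYe^{C\gamma|c|}.$$
Apply Lemma 3 with $\xi_1=Y^{-1/4}$. In its first term, replacing $\xi$ by $\eta\xi$
is a shift of $\beta$, which changes the prefactor in $\cB$ by
$\eta^{-\rho/\tau}=O(1)$. So (\ref{Bk}) bounds $\cB[k_1(\eta\,\cdot)]$ by
$CY\rho e^{\gamma\beta}$. Also $\rho(\theta+\xi_1)^{M-1}\leq CY^{-M/4}$ by
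(\ref{rho}). In its second term, $k_0(\xi_1/2)\leq k_0(\xi|_{\beta=0})$, and $\cB$ of
this constant is at most $CYe^{Q\rho\beta}$. Using (\ref{dens}) and
${\rm Var}\,\beta\leq CY$, we get
$$\|\cB[\psi-\Psi_M]\|_{2n}\leq CY^{1-M/4}e^{\gamma|c|}
+CY\exp\Big(-\frac{\kappa}{\ep\sqrt Y}+\frac{C}{\ep Y}+\frac{C|c|}{\gamma Y}\Big).$$
Expand the product in (\ref{glue}) and use H\"older's inequality and Lemma 2.
Integration over $c$ turns the factors $e^{C|c|/\gamma Y}$ into at most
$Ce^{C/\ep Y^2}$. Hence every term that contains the second summand is smaller than
any power of $1/Y$. After enlarging $C_0$,
\begin{equation}\label{err}
|\cZ-J(\gamma)|\leq CY^{C_0-M/4}.
\end{equation}

{\it Expanding $J$.} By (\ref{Bk}),
$J=\int dc\,d^nv\,\E(e^{-\tilde F}\cO)$, where
$$\tilde F=F_Y+\sum_i\Big(\frac a\tau\cE(v_i)
+\frac\rho{2\tau}\cE(\beta^i+d-v_i)\Big).$$
The factor $\cO$ is $e^{nb}$ times a polynomial in the $e^{\gamma\beta^i}$ and
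$e^{-\gamma v_i}$, whose coefficients come from $\Psi_M$. Fix $c$ and $v$, and put
$\Omega=Y+|c|+\sum|v_i|$. By (\ref{an}) and (\ref{dens}), $\cO$ and
$\gamma^2\tilde F$ are $L^p$-valued analytic functions of $\gamma$. On discs of
radius $\kappa/\Omega$ about points of $[0,\gamma]$ they are bounded by
$Ce^{C\gamma\Omega}$. The function $\gamma^2\tilde F$ vanishes to second order at
$0$, so Cauchy's estimates give
$$\|\partial_\gamma^j\tilde F\|_p\leq C\Omega^{j+2}e^{C\gamma\Omega},\qquad
\|\partial_\gamma^j\cO\|_p\leq C\Omega^je^{C\gamma\Omega}.$$
Their power series also converge almost surely, so Taylor's formula applies
pathwise. By Lemma 2,
$\|e^{-\tilde F}\|_2\leq CY^{C_0}\exp(-\kappa|c|-\kappa\sum|v_i|/Y)$. This absorbs
$e^{C\gamma\Omega}$, because $\gamma\leq Y^{-3}$. Each derivative of
$e^{-\tilde F}\cO$ costs at most $\Omega^3$, which becomes $Y^3$ after integration.

The integrand is invariant under a simultaneous change of sign of
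$\gamma,\chi,c,v$, so the odd Taylor coefficients vanish. Together with (\ref{err}),
and enlarging $C_0$ again, this yields
\begin{equation}\label{two}
\cZ=\sum_{j<N}J_j(Y)\gamma^{2j}+O\big(Y^{C_0-M/4}+\gamma^{2N}Y^{C_0+6N}\big),
\qquad0<\gamma\leq Y^{-3}.
\end{equation}
The coefficients $J_j(Y)$ depend on $M$ and are bounded for fixed $Y$.

{\it Removing $Y$.} Take $N\geq C_0$ odd and $M\geq4C_0+48N$. For large integers $m$
put $\gamma_m=2^{-m}$ and $Y_m=\gamma_m^{-1/12}$. By (\ref{two}), the polynomial with
coefficients $J_j(Y_m)$ approximates $\cZ$ on $(0,\gamma_m]$ within $C\gamma_m^N$.
Two consecutive polynomials therefore differ by at most $C\gamma_m^N$ on
$(0,\gamma_{m+1}]$. Their degree is bounded, so
$$|J_j(Y_{m+1})-J_j(Y_m)|\leq C\gamma_m^{N-2j}.$$
Sum these geometric series. For $2j<N$, $J_j(Y_m)$ converges to a bounded limit
$\cZ_j$ with error $O(\gamma_m^{N-2j})$. For $2j>N$, it is $O(\gamma_m^{N-2j})$.
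Choosing $m$ with $\gamma_{m+1}<\gamma\leq\gamma_m$, we conclude that
\begin{equation}\label{Z}
\cZ=\sum_{2j<N}\cZ_j\gamma^{2j}+O(\gamma^N).
\end{equation}
By uniqueness of asymptotic expansions, the $\cZ_j$ do not depend on $M$ or $N$.

{\it The leading coefficient.} To take logarithms we need $\cZ_0\geq\kappa$. Letting
$\gamma\to0$ in (\ref{two}) gives $|\cZ_0-J_0(Y)|\leq CY^{C_0-M/4}$. At $\gamma=0$ we
have $\cO=e^{nb}(1+\cO')$, where $\cO'$ is independent of $c$ and $v$. Every term of
$\cO'$ contains $z^2$ or $\rho$, so $\|\cO'\|_p\leq C/Y$.

Let $\omega=\int e^{-\tilde F}dc\,d^nv$ at $\gamma=0$. For $|c|,|v_i|\leq1$ we have
$\E\tilde F\leq C\log Y$. Jensen's inequality and Lemma 2 give
$\E\omega\geq Y^{-C_0}$ and $\|\omega\|_2\leq Y^{C_0}$, after a last enlargement of
$C_0$. With $p=8C_0$,
$$\E|\omega\cO'|\leq(\E\omega)^{1-2/p}\|\omega\|_2^{2/p}\|\cO'\|_p
\leq CY^{-1/2}\,\E\omega.$$
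Hence $J_0(Y)\geq\kappa Y^{-C_0}$. Fixing $M>8C_0$ and then a large $Y$ gives a
uniform positive lower bound for $\cZ_0$.

\bigskip
{\bf 6} We can now finish the proof of the theorem. Statement (1) follows from
Lemma 1 and the Arzel\`a--Ascoli theorem.

Let $\Xi_h$ be $h$ times the left side of (\ref{main}). By (\ref{Z}),
$\Xi_h\sim\sum_{l\geq0}h^l\Lambda_l(\theta)$ uniformly in $\theta$ and $\bw$, with
$\Lambda_0=-S_\theta/2\pi$. By Lemma 1, $\|\Xi_h\|_{C^j}\leq Ch^{-j}$ on a small ball
of configurations. Given $l<N$, choose constants $c_i$ such that
$$g_h=h^{-l}\sum_{i=1}^Nc_i\,\Xi_{ih}=\Lambda_l+O(h^{N-l})$$
in the supremum norm. Then $\|g_h\|_{C^j}\leq Ch^{-j-l}$. The interpolation
inequality
$$\|g\|_{C^{j-1}}\leq C\|g\|_{C^0}^{1/j}\|g\|_{C^j}^{1-1/j}$$
gives $\|g_h-g_{h/2}\|_{C^{j-1}}=O(h)$ when $N$ is large. Summing over dyadic $h$
shows that $\Lambda_l(\theta)$ is bounded in $C^{j-1}$, uniformly in $\theta$. The
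same inequality, applied to a remainder of sufficiently high order, proves
(\ref{main}) with derivatives.

As $\theta\to0$ at fixed $h$, we have $\Gamma_*(\nu)/\gamma\sim1/2Q\theta$, so
$\Xi_h\to h\log\la X\ra$. Since the expansion is uniform, induction on $l$ shows that
each $\Lambda_l(\theta)$ converges. The bounds just proved give convergence of all
derivatives. Together with $S_\theta\to S_{cl}$, this proves (\ref{cusp}) and
statement (2).

For (3), fix $\theta>0$. Now $z$ decays exponentially. For small $\gamma$, Lemma 2
and (\ref{an}) hold on the whole of $X$, by the same proofs, with constants
depending on $\theta$ in place of powers of $Y$. The Taylor argument used for $J$
then applies directly to $Z_\theta$. At $\gamma=0$ we have
$F=\frac1{2\pi}\int(\wick{\Phi^2}+W)\,dA$, which turns the free measure into the
Gaussian measure with covariance $G$. Wick's theorem identifies the Taylor
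coefficients with the graphs of Section 1. Thus
$\log Z_\theta\sim\sum h^{l-1}f_l(\theta)$. Compare this with (\ref{main}), using
$\tau/\gamma^2=(1-\tau)/4$ and Stirling's series
$$\log\Gamma_*(\nu)\sim\frac12\log\frac{2\pi}\nu
+\sum_{j\geq1}\frac{B_{2j}}{2j(2j-1)\,\nu^{2j-1}}.$$
This gives (3).

For (4) we use the exact conical Ward identities of \cite{KRV,KO}, with $w_n$ sent
to infinity by M\"obius covariance. They express the correlation function with any
number of insertions of $T$ as a differential operator in $\bw$ applied to
$\la X\ra_\theta$. Its coefficients are rational in the points, and polynomial in
the central charge $1+6Q^2=1+12/h$ and the dimension
$\Delta_\theta=\frac\alpha2(Q-\frac\alpha2)=(1-\theta^2)/2h$. For one insertion,
$$\la T(w)X\ra_\theta=\sum_{i<n}\Big(\frac{\Delta_\theta}{(w-w_i)^2}
+\frac1{w-w_i}\frac{\partial}{\partial w_i}\Big)\la X\ra_\theta.$$
By (1) these identities pass to the limit $\theta\to0$, and by (2) they may be
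expanded in $h$. The leading term is $T_{cl}$, because the accessory parameters
equal $-\frac1{2\pi}\partial S_{cl}/\partial w_i$ \cite{ZT}. Finally,
$\partial\Lambda_l/\partial w_i=\partial f_l/\partial w_i$ by (3). The theorem is
proved.

\bigskip
{\bf 7} The recursion (\ref{rec}) admits an independent check. At $\gamma=0$ one has
$\E(UP^{-1}U)=\zeta(3)/2$, so $\psi_3$ contains the term
$-\frac13\zeta(3)(\vartheta^2-\ep^2)k_1$. It multiplies the coefficient of
$\xi^{2\nu}$ in $k_0$ by $1+\frac23\zeta(3)\vartheta(\vartheta^2-\ep^2)$. This agrees
with the expansion of the factor
$$\frac{\Gamma(1-\vartheta)}{\Gamma(1+\vartheta)}
\Big(\frac{\Gamma(1+\ep)}{\Gamma(1-\ep)}\Big)^{\nu}$$
in the exact reflection amplitude \cite{ZZ,KRV2}, which we have not used.

The theorem explains how the geometric approach of \cite{T1,TT} fits with the
probabilistic one of \cite{DKRV,LRV}. At fixed $h$ the conical correlation function
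vanishes as $\theta\to0$, while its loop coefficients blow up. Both effects come
from the single factor $\Gamma(\theta/\tau)^{-n}$, in the regimes $\theta\ll h$ and
$\theta\gg h$ respectively. Once this factor is removed, the limits $h\to0$ and
$\theta\to0$ commute to all orders.

We make no claim about convergence or Borel summability of (\ref{cusp}), about
colliding punctures, or about the range $h\geq1/2$. Sections 3--5 use the global
geometry of $X$ only through bounds like (\ref{cov}), so we expect the same factor
at every puncture in higher genus.

\end{document}
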